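\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{Definition}{Definition}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\O}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{The Burness--Giudici conjecture for simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Saxl graph of a permutation group joins two points when their pointwise stabiliser is trivial. Burness and Giudici conjectured that any two vertices have a common neighbour if the group is finite, primitive and has base size $2$, and they asked whether this holds for simple algebraic groups. We prove that it does, in every characteristic other than $2$ and $3$. The open cases were the actions on involutions that invert a maximal torus, where a generic pair of points is not a base. We show that for any two such involutions there is a third whose product with each of them is regular unipotent. The method also gives the common neighbour property for families of finite groups of Lie type whose Saxl graphs have density tending to zero.
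\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a group acting faithfully on a set $\O$. A \emph{base} is a set of points fixed pointwise only by the identity, and $b(G)$ denotes the least size of a base. When $b(G)=2$, the bases of size $2$ are the edges of a graph $\Sigma(G)$ on $\O$. This is the \emph{Saxl graph}, introduced by Burness and Giudici \cite{BG}. They conjectured that if $G$ is finite and primitive, then any two vertices have a common neighbour.

Rizzoli and Thomas \cite{RT} have recently found counterexamples of affine, product and twisted wreath type, and they conjecture that there is none of almost simple or diagonal type. For almost simple groups, the property is known for various alternating and sporadic groups \cite{BG}, for groups with soluble point stabilisers or with socle ${\rm L}_2(q)$ \cite{BH}, and for the other socles of Lie rank one (see the references in \cite{RT}). The principal tool has been to show that more than half of all pairs of points are bases. This gives nothing when bases are rare.

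The difficulty is clearest for algebraic groups. Let $G$ be a simple algebraic group of adjoint type over an algebraically closed field $k$ of characteristic $p\geqs 0$, acting primitively on $\O=G/H$, so $H$ is a maximal closed subgroup. Suppose $b(G)=2$. If the generic pair of points is a base, then neighbourhoods in $\Sigma(G)$ contain dense open sets, so any two of them meet. By work of Burness, Guralnick and Saxl \cite[Theorems 4--8]{BGS}, there is just one other possibility when $p\ne2$: we have $H=C_G(\tau)$, where $\tau\in{\rm Aut}(G)$ is an involution inverting a maximal torus. There is one such action for each root system, including $({\rm PGL}_n,{\rm PO}_n)$ and $(E_8,D_8)$. Here the generic two-point stabiliser has order $2^r$, where $r$ is the rank of $G$, and the neighbourhood of a vertex is a single suborbit, of codimension $r$.

Burness and Giudici \cite[Section 7.5]{BG} asked whether two of these neighbourhoods must meet, and they settled the case $G={\rm PGL}_2(k)$. We answer their question under the hypothesis
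\begin{equation}\tag{$\star$}
p\ne2, \mbox{ and $p\ne 3$ if $G$ has type $G_2$ or $E_6$.}
\end{equation}

\begin{thm}\label{t:main}
Let $G$ be a simple algebraic group of adjoint type satisfying $(\star)$, and let $\O$ be the $G$-class of involutions in ${\rm Aut}(G)$ that invert a maximal torus. For all $\a,\b\in\O$, there exists $\gamma\in\O$ such that $\a\gamma$ and $\b\gamma$ are regular unipotent elements. Any such $\gamma$ is a common neighbour of $\a$ and $\b$ in $\Sigma(G)$.
\end{thm}

In view of the dichotomy above, we obtain the following.

\begin{cor}\label{c:main}
Let $G$ be a simple algebraic group of adjoint type in characteristic $p\ne2,3$, acting primitively with base size $2$. Then any two vertices of $\Sigma(G)$ have a common neighbour.
\end{cor}

If the Weyl group contains $-1$, then our construction only requires a point of a certain open subset of a product of flag varieties. It can therefore be carried out over large finite fields.

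\begin{thm}\label{t:fin}
Let $G$ be as in Theorem \ref{t:main}, of type $A_1$, $B_r$, $C_r$, $D_r$ ($r$ even), $G_2$, $F_4$, $E_7$ or $E_8$. Let $F$ be the Frobenius map of an $\mathbb{F}_q$-structure on $G$, and let $T_0<B_0$ be an $F$-stable maximal torus and Borel subgroup. Let $\tau\in T_0$ be the element on which every simple root takes the value $-1$. If $q$ is sufficiently large in terms of the rank, then any two vertices have a common neighbour in the Saxl graph of $G^F$ on the $G^F$-class of $\tau$.
\end{thm}

For instance, this applies to ${\rm PGSp}_{2r}(q)$ acting on pairs of complementary totally isotropic subspaces. For the split groups of classical type and of type $E_7$ in Theorem \ref{t:fin}, the probability that two random points form a base tends to $0$ as $q\to\infty$ (Remark \ref{r:sparse}). This is the situation singled out in \cite[Section 7.1]{BG}. We stress that we do not settle the conjecture for all finite almost simple groups, nor the diameter question in \cite{RT}; see Section \ref{s:prob}.

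To find $\gamma$, we look for opposite Borel subgroups normalised by $\a$ and $\b$, and we project both involutions to the normaliser of the common torus. This is modelled on the Gauss decomposition with prescribed semisimple part, due to Sourour \cite{So} and Ellers and Gordeev \cite{EG}. The main point is that the Borel subgroups can be put in general position for \emph{every} pair $\a\ne\b$, however special. After some preliminaries in Section \ref{s:obs}, we prove this in Section \ref{s:flags} by a dimension count in the spirit of Kleiman \cite{Kl}. When $\a$ and $\b$ are outer automorphisms, some equations must also be solved, and this is done in Section \ref{s:forms}. The proofs are completed in Section \ref{s:proofs}.

\section{First observations}\label{s:obs}

From now on, $G$ and $\O$ are as in Theorem \ref{t:main}. Fix a maximal torus $T_0$ in a Borel subgroup $B_0$, with roots $\Phi$, simple roots $a_1,\ldots,a_r$ (in Bourbaki's labelling), simple reflections $s_i$ and root vectors $e_a\in\fg={\rm Lie}(G)$. Define $i^*$ by $-w_0(a_i)=a_{i^*}$, where $w_0$ is the longest element of the Weyl group. We call the node $i$ \emph{fixed} if $i=i^*$. Every node is fixed unless $G$ has type $A_r$ ($r\geqs2$), $D_r$ ($r$ odd) or $E_6$.

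By the classification of involutions (see \cite{Sp}), $\O$ is the class of the automorphism
\[
\tau: x_{\pm a_i}(t)\mapsto x_{\pm a_{i^*}}(-t),
\]
and $\dim C_G(\tau)=|\Phi^+|$. For $\a\in\O$, put $K_\a=C_G(\a)^\circ$ and let $\fk_\a$ and $\fp_\a$ be the $1$- and $(-1)$-eigenspaces of $\a$ on $\fg$. We omit the subscript when $\a=\tau$.

Regular unipotent elements are used to construct bases in \cite{BGS}. We include a proof of the fact we need.

\begin{lemma}\label{l:base}
Let $\a,\gamma\in\O$ and suppose $x=\a\gamma$ is regular. Then $\gamma$ inverts $C_G(x)^\circ$. If $x$ is also unipotent, then $\{\a,\gamma\}$ is a base.
\end{lemma}

\begin{proof}
The irreducible variety $P=\O\gamma$ contains a maximal torus $A$ inverted by $\gamma$. The conjugation map $K_\gamma\times A\to P$ has finite fibres over regular elements, so it is dominant by dimension. Consider the projection to $P$ of
\[
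\{(z,y)\in P\times G \,:\, zy=yz,\ \gamma y\gamma=y^{-1}\}.
\]
The fibre has dimension at least $r$ at $(z,1)$ for a dense set of $z$, and hence for all $z$ by semicontinuity. Taking $z=x$ gives the first claim.

If $x$ is regular unipotent, then $C_G(x)$ is unipotent and equals $\la x\ra C_G(x)^\circ$ (see \cite[III.1.14]{SS}). So $\gamma$ inverts both the identity component and the component group. Neither contains an involution, whence $C_G(x)\cap C_G(\gamma)=1$.
\end{proof}

For a Borel subgroup $B$, write $U(B)$ for its unipotent radical, $\fn(B)$ for ${\rm Lie}(U(B))$ and $P_i(B)$ for the minimal parabolic subgroup of type $i$ containing $B$. The \emph{$i$-th coordinate} of $u\in U(B)$ is its image in $U(B)/R_u(P_i(B))$. Recall that $u$ is regular if and only if all its coordinates are non-trivial.

Suppose $\a\in\O$ normalises $B$. Since $U(B)$ acts simply transitively on the maximal tori $T$ of $B$, there is a unique element $\a_T\in\a U(B)$ normalising $T$, and it is an involution.

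We say that $B$ is \emph{adapted} to $\a$ if $(\a,B)$ is $G$-conjugate to $(\tau,B_0)$. In this case $(\a_T,B,T)$ is conjugate to $(\tau,B_0,T_0)$. The Borel subgroups adapted to $\a$ fall into finitely many $K_\a$-orbits, each isomorphic to the flag variety of $K_\a$. We call these orbits the \emph{families} of $\a$.

\begin{Definition}
Let $B$ and $B'$ be opposite Borel subgroups, adapted to $\a$ and $\b$ respectively, and put $T=B\cap B'$. The pair $(B,B')$ is \emph{regular at $i$} if both $\a\a_T\in U(B)$ and $\b\b_T\in U(B')$ have non-trivial $i$-th coordinate. It is \emph{good} if it is regular at every node and $\a_T=\b_T$.
\end{Definition}

If there is a good pair, then $\gamma=\a_T$ has the property required in Theorem \ref{t:main}. For any opposite pair as above, $\a_T\b_T$ lies in $G$ and normalises $B$ and $B'$, so it lies in $T$. If $i$ is fixed, then both involutions act as $-1$ on the root spaces of $\pm a_i$. Therefore
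\begin{equation}\label{e:delta}
a_i(\a_T\b_T)=1 \mbox{ for every fixed node $i$.}
\end{equation}

Regularity at a fixed node $i$ has a geometric meaning. The involution $\a$ has exactly two fixed points on the projective line of Borel subgroups of $P_i(B)$. One is $B$, and we denote the other by $B^{(i)}$. Now $\a_T$ fixes $B$ and $s_iB$, while $\a\a_T$ acts on the complement of $B$ as translation by its $i$-th coordinate. Moreover, $s_iB$ is the only point of the line that is not opposite to $B'$. Hence
\begin{equation}\label{e:flip}
\mbox{$\a\a_T$ has trivial $i$-th coordinate} \iff B^{(i)}=s_iB \iff \mbox{$B^{(i)}$ is not opposite to $B'$.}
\end{equation}
For a family $Y$ of $\a$, we write $Y^{(i)}=\{B^{(i)}: B\in Y\}$. This is again a $K_\a$-orbit.

\section{Flags in general position}\label{s:flags}

In this section $G$ has one of the types in Table \ref{tab:K}, where we identify $A_1=C_1$, $B_2=C_2$ and $A_3=D_3$. By $(\star)$, there is a non-degenerate symmetric bilinear form on $\fg$ invariant under $\la G,\tau\ra$, and $[e_a,e_b]\ne0$ whenever $a+b\in\Phi\cup\{0\}$. The $K$-module $\fp$ is irreducible except in type $C_r$, where it is the sum of two non-isomorphic irreducible modules (see \cite{Lu} for the exceptional types).

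\begin{table}[h]
\[
\begin{array}{lll}\hline
G & \mbox{Type of $K$} & \fp \\ \hline
B_r,\ r\geqs3 & {\rm SO}_r\times{\rm SO}_{r+1} & k^r\otimes k^{r+1}\\
C_r,\ r\geqs1 & {\rm GL}_r & S^2(k^r)\oplus S^2(k^r)^*\\
D_r,\ r\geqs3 & {\rm SO}_r\times{\rm SO}_{r} & k^r\otimes k^{r}\\
G_2,\ F_4 & A_1A_1,\ A_1C_3 & k^2\otimes k^4,\ k^2\otimes k^{14}\\
E_6,\ E_7,\ E_8 & C_4,\ A_7,\ D_8 & k^{42},\ k^{70},\ k^{128}\\ \hline
\end{array}
\]
\caption{The group $K$ and the module $\fp$}\label{tab:K}
\end{table}

\subsection{An inequality for roots}

Call a root $a$ \emph{noncompact} if $e_a\in\fp$. Let $\fn^+$ and $\fn^-$ be the sums of the positive and negative root spaces. For a noncompact root $a$, set
\[
d^{\pm}(a)=\dim[\fn^\pm\cap\fk,e_a],\qquad \nu(a)=d^-(a)-d^+(a).
\]

\begin{lemma}\label{l:nu}
We have $\nu(-a)=-\nu(a)$, and $\nu(a)\geqs0$ if $a$ is positive.
\end{lemma}

\begin{proof}
Let $2\rho$ and $2\rho^\vee$ be the sums of the positive roots and coroots of $K$, with respect to $B_0\cap K$.

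First assume all nodes are fixed. Then the roots of $K$ are the roots of even height, and $\nu(a)=\sum_b\varepsilon(b)$, where $b$ runs over the positive roots of $K$ and
\[
\varepsilon(b)=|\{b-a\}\cap\Phi|-|\{b+a\}\cap\Phi|.
\]
This is odd as a function of $a$. If $a$ is long (in particular, if there is one root length), then $\varepsilon(b)=\la b,a^\vee\ra$ and $\nu(a)=\la2\rho,a^\vee\ra$. If $a$ is short and $G\ne G_2$, then $\varepsilon(b)=\la a,b^\vee\ra$ and $\nu(a)=\la a,2\rho^\vee\ra$.

In the remaining cases $\Phi$ is simply laced. The cocharacter $a^\vee$ maps into $K$, and its weights on the mutually dual spaces $\fn^\pm\cap\fk$ lie in $\{-1,0,1\}$. On these spaces, ${\rm ad}\,e_a$ is injective in weight $-1$ and zero in the other weights. So again $\nu(a)=\la2\rho,a^\vee\ra$.

It remains to check signs. For $B_r$, the positive roots of $K$ are $\e_i\pm\e_j$ ($i<j$, $j-i$ even) and $\e_i$ ($r-i$ odd). The $i$-th coordinates of $2\rho$ and $2\rho^\vee$ are $r-i$ and $2\lceil(r-i)/2\rceil$, so both are dominant. For $C_r$, the positive roots of $K$ are $\e_i-\e_j$ ($i<j$, $j-i$ even) and $\e_i+\e_j$ ($j-i$ odd), so
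\begin{equation}\label{e:rhoC}
2\rho=2\rho^\vee=(r-1,r-1,r-3,r-3,\ldots)
\end{equation}
is dominant. For $D_r$ with $r$ even, they are $\e_i\pm\e_j$ ($i<j$, $j-i$ even), and $2\rho$ has coordinates $2\lfloor(r-i)/2\rfloor$. For $D_r$ with $r$ odd, they are $\e_i\pm\e_j$ ($i<j<r$, $j-i$ even) and $\e_i$ ($i<r$), so $2\rho$ has coordinates $2\lfloor(r-1-i)/2\rfloor+1$ for $i<r$. In both cases $\rho$ is dominant.

For the exceptional types we use $\la\rho,b^\vee\ra=\la b,\rho^\vee\ra=1$ for the simple roots $b$ of $K$. Give long roots squared length $2$ and put $y_i=(\rho,a_i)$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] For $E_7$ and $E_8$, the simple roots of $K$ are the roots of height $2$ together with $a_2+a_3+a_4+a_5$. So $y_i+y_j=1$ for adjacent nodes, and $y_4=1$. Thus every $y_i$ is $0$ or $1$.
\item[(b)] For $E_6$, they are the restrictions of $a_1$, $a_3$, $a_3+a_4$ and $a_2+a_4$, of squared lengths $1,1,1,2$. So $y_2=1$, $y_4=0$ and the other $y_i$ equal $1/2$.
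\item[(c)] For $F_4$, they are $a_1+a_2$, $a_2+a_3$, $a_3+a_4$ and $a_1+a_2+2a_3$. So $(y_i)=(\frac12,\frac12,0,\frac12)$ and $(\la a_i,\rho^\vee\ra)=(0,1,0,1)$.
\item[(d)] For $G_2$, the positive roots of $K$ are $a_1+a_2$ and $3a_1+a_2$. The values of $\nu$ at $a_1$, $a_2$, $2a_1+a_2$, $3a_1+2a_2$ are $1,0,1,2$. \qedhere
\end{itemize}
\end{proof}

\subsection{The dimension count}

Let $Y$ be a family of $\a$. Let $(X,C_0)$ be either $(Y,B_0)$ or $(Y^{(i)},s_iB_0)$, where $i$ is a fixed node. Given a root $a$ of $C_0$, we say that a line $\ell\subset\fg$ has \emph{type $a$} for $C\in X$ if $(C,\ell)$ is $G$-conjugate to $(C_0,\la e_a\ra)$. Set
\[
I_a(X)=\{(C,\ell) \,:\, C\in X,\ \ell\subseteq\fp_\a,\ \mbox{$\ell$ has type $a$ for $C$}\}.
\]

\begin{lemma}\label{l:orbit}
Suppose $I_a(X)$ is non-empty. Then $a$ is noncompact and $I_a(X)$ is a single $K_\a$-orbit. Its image $O$ in $\mathbb{P}(\fg)$ has dimension $d^+(a)+d^-(a)$, and the fibres over $O$ have dimension $\dim X-d^-(a)$.
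\end{lemma}

\begin{proof}
After conjugating, we may assume that $\a=\tau$ and $B_0\in Y$. Let $(C,\la e\ra)\in I_a(X)$. Using $K$, we may assume $C=C_0$. Then $e$ is a root vector for some maximal torus $T$ of $C$, for the root corresponding to $a$.

The elements $\a$ and $\a_T$ act in the same way on the factors of the height filtration of $\fn(C)$, and $\a_T$ permutes the root spaces of $T$. Since $\a(e)=-e$, it follows that $\a_T(e)=-e$. Therefore $\a\a_T$ fixes $e$, and so does its unique square root $u\in U(C)$. As $\a_T$ inverts $u$, we have $u\a_Tu^{-1}=\a$. Replacing $T$ by $uTu^{-1}$, we may assume that $T$ is $\a$-stable. The unique element of $U(C)$ taking $T$ to $T_0$ is then fixed by $\a$. It lies in $K$, because the fixed point group of $\a$ on $U(C)$ is connected. So $(C,\la e\ra)$ is $K$-conjugate to $(C_0,\la e_a\ra)$, which gives the first assertion.

The stabiliser of $\la e_a\ra$ in $G$ contains $T_0$ and the root subgroups $U_b$ with $a+b\notin\Phi\cup\{0\}$, and their Lie algebras span the stabiliser in $\fg$. Hence the scheme-theoretic stabiliser in $G$ is smooth, and similarly for $C_0$. Smoothness passes to the fixed points of the semisimple automorphism $\tau$, so we can compute orbit dimensions in the Lie algebra. Note that $\fn(C_0)\cap\fk=\fn^+\cap\fk$, since $\pm a_i$ are noncompact when $i$ is fixed. The spaces $[\fn^+\cap\fk,e_a]$, $[\fn^-\cap\fk,e_a]$ and $\la e_a\ra$ involve disjoint sets of weights. So the orbits of $\la e_a\ra$ under $K$ and $K\cap C_0$ have dimensions $d^+(a)+d^-(a)$ and $d^+(a)$. In particular $\dim I_a(X)=\dim X+d^+(a)$, and the result follows.
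\end{proof}

Now let $X'$ be an orbit of the same kind for $\b$. Since $G$ has finitely many orbits on pairs of Borel subgroups, a dense open subset of $X\times X'$ lies in a single $G$-orbit. We call the pairs in this subset \emph{generic}.

\begin{lemma}\label{l:key}
Let $(C,C')\in X\times X'$ be generic and let $T$ be a maximal torus of $C\cap C'$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] We have $\fn(C)\cap\fn(C')\subseteq\fp_\a\cap\fp_\b$.
\item[{\rm (ii)}] Let $\ell\subseteq\fn(C)\cap\fn(C')$ be a root space of $T$, of type $a$ for $C$ and type $a'$ for $C'$. If $\nu(a)+\nu(a')\geqs0$, then $\nu(a)+\nu(a')=0$ and the orbits $K_\a\ell$ and $K_\b\ell$ span the same subspace of $\fg$.
\end{itemize}
\end{lemma}

\begin{proof}
For $g$ in an open neighbourhood of $1$ in $K_\a$, the pair $(gCg^{-1},C')$ is $G$-conjugate to $(C,C')$, so $g\in C'C$. Taking tangent spaces gives $\fk_\a\subseteq{\rm Lie}(C)+{\rm Lie}(C')$, and taking perpendicular spaces gives $\fn(C)\cap\fn(C')\subseteq\fp_\a$. Part (i) follows by symmetry.

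For (ii), let $I$ be the variety of triples $(D,D',m)$ with $(D,m)\in I_a(X)$ and $(D',m)\in I_{a'}(X')$. All generic pairs are $G$-conjugate and satisfy (i), so $I$ dominates $X\times X'$. Put $O=K_\a\ell$ and $O'=K_\b\ell$. By Lemma \ref{l:orbit}, $I$ maps to $O\cap O'$ with fibres of dimension $\dim X+\dim X'-d^-(a)-d^-(a')$. Therefore
\[
\dim(O\cap O')\geqs d^-(a)+d^-(a')=\tfrac12\big(\dim O+\dim O'+\nu(a)+\nu(a')\big).
\]
This forces $\nu(a)+\nu(a')=0$ and shows that $O\cap O'$ is dense in both $O$ and $O'$.
\end{proof}

In type $C_r$, each $\a\in\O$ lifts to a map of the natural module whose two eigenspaces are totally isotropic. There are two families, distinguished by the eigenspace that contains the first term of the flag. Distinct points of $\O$ share at most one eigenspace.

\begin{proposition}\label{p:gen}
Let $\a,\b\in\O$ be distinct, with families $Y$ and $Y'$. If $G$ has type $C_r$ and $\a,\b$ share an eigenspace $E$, assume that the flags in $Y$ and $Y'$ have their first terms outside $E$. Then the pairs in a dense open subset of $Y\times Y'$ are opposite and regular at every fixed node.
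\end{proposition}

\begin{proof}
Being opposite is an open condition. So if the proposition fails, then by \eqref{e:flip} and symmetry we may assume that one of the following holds.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] A generic pair $(B,B')\in Y\times Y'$ is not opposite. Then $\fn(B)\cap\fn(B')$ contains a root space $\ell$, whose types $a$ and $a'$ are positive.
\item[(b)] A generic pair $(B,B')$ is opposite, but $B^{(i)}=s_iB$ throughout a dense open set, for some fixed node $i$. Then $\ell=\fn(B^{(i)})\cap\fn(B')$ has type $a=-a_i$ for $B^{(i)}$ and type $a'=a_i$ for $B'$.
\end{itemize}
By Lemmas \ref{l:key}(i) and \ref{l:orbit}, the roots $a$ and $a'$ are noncompact. In both cases $\nu(a)+\nu(a')\geqs0$ by Lemma \ref{l:nu}. So $\nu(a)+\nu(a')=0$, and $K_\a\ell$ and $K_\b\ell$ have the same span.

If $G$ is not of type $C_r$, then irreducibility gives $\fp_\a=\fp_\b$. Taking perpendicular spaces gives $\fk_\a=\fk_\b$, so $\a=\b$, a contradiction.

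Now let $G$ have type $C_r$. The two summands of $\fp_\a$ are the spaces
\[
\fn_E=\{y\in\fg \,:\, {\rm im}\,y\subseteq E\subseteq\ker y\},
\]
where $E$ is an eigenspace of $\a$, and $\ell$ lies in one of them by Lemma \ref{l:orbit}. The same holds for $\b$. Hence $\a$ and $\b$ share an eigenspace $E$, and $\ell\subseteq\fn_E$.

Consider either involution, together with a flag in its chosen family and a standard basis $v_1,\ldots,v_{2r}$ of eigenvectors for this flag. The eigenvalues alternate, so our assumption says that $v_j\in E$ if and only if $j$ is even. Thus a root vector in $\fn_E$ sends some $v_l$ to a non-zero multiple of some $v_j$ with $j$ even. By \eqref{e:rhoC}, the weights of $2\rho^\vee$ on $v_1,\ldots,v_{2r}$ are non-increasing, with a strict drop after each even index. So $\nu$ is strictly positive on the positive roots occurring in $\fn_E$, which rules out (a). Finally, $-a_i$ occurs in $\fn_E$ only if $i$ is odd, and $a_i$ occurs only if $i$ is even. This rules out (b).
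\end{proof}

\section{Pairs of quadratic forms}\label{s:forms}

Let $G={\rm PGL}(V)$, where $n=\dim V\geqs3$. Then $\O$ is the set of non-degenerate symmetric bilinear forms on $V$, up to scalars. The adapted Borel subgroups correspond to the self-dual complete flags. There is one family if $n$ is odd, and there are two if $n$ is even.

Let $Q_1,Q_2$ be two such forms and define $x\in{\rm GL}(V)$ by $Q_2(v,w)=Q_1(xv,w)$. Call a basis $v_1,\ldots,v_n$ \emph{good} if
\[
\begin{array}{ll}
Q_1(v_i,v_j)=0 \mbox{ for } i+j\leqs n, & Q_1(v_i,v_j)\ne0 \mbox{ for } i+j=n+2,\\[1mm]
Q_2(v_i,v_j)=0 \mbox{ for } i+j\geqs n+2,\quad & Q_2(v_i,v_j)\ne0 \mbox{ for } i+j=n,
\end{array}
\]
and $Q_1(v_i,v_j)=Q_2(v_i,v_j)$ for $i+j=n+1$. The two flags obtained by reading a good basis forwards and backwards form a good pair, and $\gamma$ is given by the common antidiagonal of the two Gram matrices.

The induction below, which splits off two vectors at a time, is analogous to Sourour's argument in \cite{So}.

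\begin{proposition}\label{p:forms}
Let $Y_1,Y_2$ be families of $Q_1,Q_2$. Assume that
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] there is an isometry $h:(V,Q_2)\to(V,Q_1)$ with $h(Y_2)=Y_1$ and $\det h=(-1)^{\lfloor n/2\rfloor}$;
\item[{\rm (ii)}] $x$ is not scalar, $x-1$ has rank at least $2$, and $x$ is not unipotent if $n=4$.
\end{itemize}
Then for any non-empty open sets $O_i\subseteq Y_i$, there is a good basis whose two flags lie in $O_1$ and $O_2$.
\end{proposition}

\begin{proof}
By (i), we have $\det x=1$. In particular, (ii) holds whenever $x$ is neither scalar nor unipotent. Put $D=Q_1-Q_2$ and let $C_i\subset\mathbb{P}(V)$ be the quadric defined by $Q_i$. We do not distinguish points from vectors representing them.

We will take $v_1=e\in C_1$ and $v_n=f\in C_2$, where $D(e,f)=0$ and $b:=Q_1(e,f)=Q_2(e,f)$ is non-zero. Then $V=\la e\ra\oplus W\oplus\la f\ra$, where
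\[
W=\{w\in V \,:\, Q_1(e,w)=Q_2(f,w)=0\},
\]
and both forms are non-degenerate on $W$. Observe that
\begin{equation}\label{e:W}
Q_1(f,W)=0 \implies (1-x)f\in\la e\ra.
\end{equation}
Indeed, if $Q_1(f,\cdot)=c_1Q_1(e,\cdot)+c_2Q_2(f,\cdot)$, then evaluating at $e$ gives $c_2=1$.

\medskip

\noindent\emph{Case 1: $n=3$.} Since $D$ has rank at least $2$, there are infinitely many lines of the form $D(e,\cdot)=0$ with $e\in C_1$. So there are pairs $(e,f)\in C_1\times C_2$ with $D(e,f)=0$ and $e,f\notin\ker D$. They form a curve, on which both projections have finite fibres. Let $\Gamma$ be an irreducible component. If $b=0$, then either $e=f$ or the line $ef$ is a common tangent of the distinct conics $C_1$ and $C_2$. So $b\ne0$ at a general point of $\Gamma$.

Let $v_2$ span $W$. As $\det x=1$, we have $Q_1(v_2,v_2)=Q_2(v_2,v_2)$. Suppose $Q_1(f,W)=0$ at a general point. By \eqref{e:W}, $(1-x)f$ is $Q_1$-isotropic for all $f\in C_2$, so $(1-x)^2=\kappa x$ for some $\kappa\in k$. If $\kappa=0$, then $x-1$ has rank at most $1$. If $\kappa\ne0$, then the roots of $(1-t)^2-\kappa t$ are $\lambda^{\pm1}$ with $\lambda\ne1$, and $\det x=\lambda^{\pm1}$ because $x$ is not scalar. Both are impossible. So $Q_1(f,v_2)\ne0$ at a general point, and by symmetry $Q_2(e,v_2)\ne0$. A general point of $\Gamma$ now gives the required basis.

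\medskip

\noindent\emph{Case 2: $n=4$.} Here $Y_1$ consists of the pairs $e\in E_1$ with $E_1$ in one ruling $\mathcal{R}_1$ of totally isotropic $2$-spaces for $Q_1$. Similarly, $Y_2$ consists of the pairs $f\in E_2$ with $E_2\in\mathcal{R}_2$.

We claim that the pairing $D:E_1\times E_2\to k$ is non-degenerate for general $E_1,E_2$. Suppose that it is always degenerate. Distinct members of a ruling intersect trivially, so a subspace of dimension at most $2$ that meets all of them belongs to the other ruling. If $\ker D$ meets every $E_1$, it follows that ${\rm im}(1-x)=\ker(1-x)$, contrary to (ii). So $y=x^{-1}-1$ is injective on a general $E_1$. Since $D(v,w)=Q_2(yv,w)$, the space $yE_1$ meets every member of $\mathcal{R}_2$, and thus lies in the other ruling for $Q_2$. Hence $Q_2(yv,yw)=\kappa Q_1(v,w)$ for some $\kappa$, that is, $(1-x)^2=\kappa x$. By (ii), $\kappa\ne0$. As $x$ is non-scalar of determinant $1$, its characteristic polynomial is $((1-t)^2-\kappa t)^2$, so $\det y=\kappa^2$. But now $hy/\sqrt{\kappa}$ is an element of ${\rm SO}(V,Q_1)$ that interchanges the two rulings. This contradiction proves the claim.

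Fix general $E_1,E_2$. By Proposition \ref{p:gen} for $D_3$, we have $E_1\cap E_2=0$. By the same result and \eqref{e:flip}, for general $e\in E_1$ the second $Q_1$-isotropic $2$-space through $e$ meets $E_2$ trivially. The corresponding statement holds for general $f\in E_2$.

Let $M_i$ be the restriction of $Q_i$ to $E_1\times E_2$. Given bases $e_1,e_2$ of $E_1$ and $f_1,f_2$ of $E_2$, the element $e_1\wedge e_2\wedge f_1\wedge f_2/\det M_i$ depends only on $(Q_i,\mathcal{R}_i)$. So (i) gives $\det M_1=\det M_2$. We have $M_1\ne M_2$ by the claim, and $M_1\ne-M_2$ for general $E_1,E_2$ because $Q_1\ne-Q_2$. Thus $M_1$ and $M_2$ are not proportional.

The equation $D(e,f)=0$ defines an isomorphism $\mathbb{P}(E_1)\to\mathbb{P}(E_2)$, so it has a solution with both $e$ and $f$ general. Then the two flags lie in $O_1$ and $O_2$, the functionals $M_1(e,\cdot)$, $M_2(e,\cdot)$ are independent, and so are $M_1(\cdot,f)$, $M_2(\cdot,f)$. In particular, $b\ne0$. Choose non-zero $v_2\in E_1$ and $v_3\in E_2$ with $Q_2(v_2,f)=Q_1(e,v_3)=0$. Independence gives $Q_1(v_2,f)\ne0$ and $Q_2(e,v_3)\ne0$, and $\det M_1=\det M_2$ gives $Q_1(v_2,v_3)=Q_2(v_2,v_3)$. Finally, $Q_1(v_3,v_3)\ne0$, since otherwise $\la e,v_3\ra$ is the second isotropic $2$-space through $e$. Similarly $Q_2(v_2,v_2)\ne0$, so the basis is good.

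\medskip

\noindent\emph{Case 3: $n\geqs5$.} Now $C_i$ contains no linear space of dimension $n-3$, so two independent linear forms cut $C_i$ in codimension $2$. Let $\Gamma$ be an irreducible component of the hypersurface $D(e,f)=0$ in $C_1\times C_2$. Since $\ker D$ meets $C_i$ in codimension at least $2$, $\Gamma$ dominates both factors, with general fibres of dimension $n-3\geqs2$. If $b$ vanished on $\Gamma$, then $D(\cdot,f)$ and $Q_2(\cdot,f)$ would be dependent for all $f\in C_2$, and $x$ would be scalar. So $b\ne0$ at a general point of $\Gamma$. At such a point $(1-x)f\ne0$ and $f$ does not determine $e$, so $Q_1(f,W)\ne0$ by \eqref{e:W}. By symmetry, $Q_2(e,W)\ne0$.

We check that the restricted forms on $W$ satisfy (i) and (ii). The flags in $Y_1$ beginning with $e$, and those in $Y_2$ beginning with $f$, induce families on $W$. Composing $h$ with an element of ${\rm SO}(V,Q_1)$, we may assume $h(f)=e$. Then $h(e)\equiv f$ modulo $\la e\ra\oplus W$, because $Q_1(e,f)=Q_2(e,f)$. So the isometry induced on $W$ has determinant $-\det h$, and (i) holds.

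Let $x_W$ be the analogue of $x$ for $W$. For (ii), it suffices to show that $x_W$ is neither scalar nor unipotent at a general point of $\Gamma$.

First suppose $x-\lambda$ has rank $1$ for some $\lambda$. Then $\lambda\ne1$ and $Q_2-\lambda Q_1=\phi\otimes\phi$ for a linear form $\phi$. For general $f$, the condition $\phi(W)=0$ confines $e$ to a projective line, so it fails at a general point of $\Gamma$. Then $x_W-\lambda$ has rank $1$, and we are done.

Now suppose every eigenspace of $x$ has codimension at least $2$. The $Q_1$-perpendicular space of $W$ is $\la e,xf\ra$. Computing the trace of $x$ with respect to this decomposition gives
\begin{equation}\label{e:tr}
b^2({\rm tr}\,x-{\rm tr}\,x_W)=2b\,Q_2(e,xf)-Q_2(e,e)\,Q_2(f,xf).
\end{equation}
The locus $b=0$ in the projective variety $\Gamma$ is non-empty. Let $\Delta$ be one of its components, so $\dim\Delta=2n-6$. Suppose $\Delta$ does not dominate $C_2$. Its fibres lie in hyperplane sections of $C_1$, so its image is a divisor and its fibres have dimension $n-3$. For $f$ in this divisor, $D(\cdot,f)$ and $Q_2(\cdot,f)$ are dependent, so $f$ is an eigenvector of $x$. This contradicts our assumption on eigenspaces. Therefore $\Delta$ dominates $C_2$, and by symmetry it dominates $C_1$. As $x$ is not scalar, neither $Q_2(e,e)$ nor $Q_2(f,xf)$ vanishes on $\Delta$. By \eqref{e:tr}, ${\rm tr}\,x_W$ is not constant on $\Gamma$. Scalar and unipotent matrices of determinant $1$ have only finitely many traces, so (ii) holds at a general point.

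Fix a general point $(e,f)\in\Gamma$. Consider the flags on $W$ in the first induced family that extend to a member of $O_1$ and whose first vector $w$ satisfies $Q_1(f,w)\ne0$. They form a non-empty open set. Define an open subset of the second family in the same way. By induction, $W$ has a good basis $v_2,\ldots,v_{n-1}$ with flags in these sets, and $e,v_2,\ldots,v_{n-1},f$ is the required basis of $V$.
\end{proof}

\section{Common neighbours}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
The last assertion follows from Lemma \ref{l:base}. For the existence of $\gamma$, it is enough to treat distinct points $\a,\b$.

Suppose every node is fixed. Proposition \ref{p:gen} gives an opposite pair that is regular at every node. Since $G$ is adjoint, \eqref{e:delta} implies that $\a_T=\b_T$, so the pair is good.

Next let $G={\rm PGL}(V)$ with $n=\dim V\geqs3$. Choose forms $Q_1,Q_2$ representing $\a,\b$, families $Y_1,Y_2$, and an isometry $h$ with $h(Y_2)=Y_1$. Replacing $(Q_2,h)$ by $(c^2Q_2,ch)$ for a suitable scalar $c$, we may assume that condition (i) of Proposition \ref{p:forms} holds. We may still rescale by any $c$ with $c^n=1$, which multiplies $x$ by $c^2$. Hence
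\begin{equation}\label{e:scale}
\mbox{if $n=4$, or if $n=6$ and $p\ne3$, we can also arrange that $x$ is not unipotent.}
\end{equation}
So Proposition \ref{p:forms} gives a good pair unless $x$ is a transvection. In that case $Q_2=Q_1+Q_1(e,\cdot)\otimes Q_1(e,\cdot)$ for an isotropic vector $e$. Choose a basis beginning with $e$ in which the Gram matrix of $Q_1$ is antidiagonal. The matrix of $Q_2$ differs from it only in position $(n,n)$. Let $Q$ be obtained from $Q_1$ by putting $1$ in each position $(i,j)$ with $i+j=n+2$. Then $Q_1^{-1}Q$ and $Q_2^{-1}Q$ are unitriangular with non-zero superdiagonal entries, so $Q$ defines a suitable $\gamma$.

Finally, let $G$ have type $D_r$ ($r\geqs5$ odd) or $E_6$. Let $J$ be the set of nodes $\{r-2,r-1,r\}$ or $\{1,3,4,5,6\}$, respectively. It has type $A_3$ or $A_5$, and it contains every node that is not fixed. Take a pair $(B,B')$ as in Proposition \ref{p:gen}. Let $P\geqs B$ and $P'\geqs B'$ be the parabolic subgroups of type $J$ and put $L=P\cap P'$. The adjoint quotient of $L$ is ${\rm PGL}(V)$, where $\dim V=4$ or $6$.

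Let $\a_L\in\a R_u(P)$ and $\b_L\in\b R_u(P')$ be the unique elements that normalise $L$. By the formula for $\tau$, they act on ${\rm PGL}(V)$ as the involutions attached to symmetric forms $Q_1$ and $Q_2$. These forms are not proportional. Indeed, $\b_L$ normalises $B'\cap L$, whereas $\a_L$ does not, by regularity at the middle node of $J$.

Let $Y_1,Y_2$ be the families containing the images of $B,B'$. Since $K_\a\cap P$ is transitive on $Y_1$, each member of $Y_1$ lifts to a Borel subgroup $B_1$ of $P$ adapted to $\a$. Let $O_1\subseteq Y_1$ be the open set on which
\[
\a\a_L\notin R_u(P_i(B_1)) \mbox{ for all } i\notin J.
\]
For any maximal torus $T$ of $B_1\cap L$, the elements $\a\a_L$ and $\a\a_T$ have the same coordinates outside $J$. In particular, $O_1$ contains the image of $B$. Define $O_2\subseteq Y_2$ similarly.

By \eqref{e:scale} and Proposition \ref{p:forms}, $O_1\times O_2$ contains a good pair for ${\rm PGL}(V)$. It lifts to an opposite pair in $G$, with common torus $T$, say. The lifted pair is regular at the nodes in $J$ because its image is good, and at the other nodes by the choice of $O_1$ and $O_2$. Moreover, $a_i(\a_T\b_T)=1$ for $i\in J$ because its image is good, and for $i\notin J$ by \eqref{e:delta}. So the lifted pair is good.
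\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fin}]
Let $\a,\b$ be distinct $G^F$-conjugates of $\tau$. Each has an $F$-stable adapted Borel subgroup, and hence an $F$-stable family. In type $C_r$ there are only two families, so both are $F$-stable. We can therefore apply Proposition \ref{p:gen} with $F$-stable families $Y,Y'$. These are flag varieties of the same dimension $N$, so $Y\times Y'$ has at least $q^{2N}$ rational points.

By \eqref{e:delta} and \eqref{e:flip}, a pair $(B,B')$ is good if and only if the $2r+1$ pairs $(B,B')$, $(B^{(i)},B')$ and $(B,B'^{(i)})$ are all opposite. Embed the flag variety of $G$ in projective space using the sum of the fundamental weights. Then the failure of opposition is a bilinear equation. Up to conjugacy, the family $Y$ and the maps $B\mapsto B^{(i)}$ are defined over $\mathbb{Z}[1/2]$ and depend only on the root system. So the pairs that are not good form a closed subset of $Y\times Y'$ whose degree is bounded in terms of $r$. This subset is proper by Proposition \ref{p:gen}, so it has $O_r(q^{2N-1})$ rational points by \cite[Lemma 1]{LW}.

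For large $q$ there is therefore an $F$-stable good pair $(B,B')$. With $T=B\cap B'$, the pair $(B,T)$ is $G^F$-conjugate to $(B_0,T_0)$, so $\gamma=\a_T$ is $G^F$-conjugate to $\tau$. By Lemma \ref{l:base}, it is adjacent to both $\a$ and $\b$.
\end{proof}

\begin{remark}\label{r:sparse}
In Theorem \ref{t:fin}, suppose $G$ is split, and either classical or of type $E_7$. For all but a proportion $O_r(1/q)$ of pairs $\a,\b$, the element $\a\b$ is regular semisimple. By Lemma \ref{l:base}, both involutions then invert the $F$-stable maximal torus $S=C_G(\a\b)^\circ$. Now $S^F$ maps onto the group of outer diagonal automorphisms, which has even order, and any involution in $S^F$ fixes both $\a$ and $\b$. So these Saxl graphs have density $O_r(1/q)$.
\end{remark}

\section{Problems}\label{s:prob}

\begin{problem}
Does Corollary \ref{c:main} hold in characteristics $2$ and $3$?
\end{problem}

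For $p=3$, Theorem \ref{t:main} leaves only $(G_2,A_1A_1)$ and $(E_6,C_4)$. For $p=2$, the description in terms of involutions is no longer available.

\begin{problem}
Remove the lower bound on $q$ in Theorem \ref{t:fin}, and treat the other rational forms of $C_G(\tau)$ and the overgroups of $G^F$.
\end{problem}

This would be a further step towards the conjecture of Rizzoli and Thomas for finite almost simple groups. They also ask whether the Saxl graph of a finite primitive group with base size $2$ always has diameter at most $3$. We have not been able to answer even the following weaker question.

\begin{problem}
Is there an absolute bound on the diameter of the Saxl graph of a finite primitive group with base size $2$?
\end{problem}

\end{document}
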